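# The single-sample prophet inequality in one swap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler who sees one sample from each of $n$ distributions, and accepts the first value exceeding all the samples, earns at least half of the expected maximum. This holds even against an adversary who chooses the arrival order after seeing everything (Wang, 2018). We give a three-paragraph proof. The gambler stops with probability exactly $1/2$. Swapping a single pair shows that she stops at a value at most $t$ with at most half the probability that the maximum is at most $t$. Subtracting gives the theorem.

## 1. The theorem

Let $D_1,\dots,D_n$ be distributions on $[0,\infty)$. From each $D_i$ draw a *sample* $S_i$ and a *value* $X_i$, with all $2n$ draws independent. We call $\{S_i,X_i\}$ a *pair*, and its two members *partners*. Put
$$T=\max_i S_i,\qquad M=\max_i X_i .$$

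The gambler sees the samples first. The values then arrive one at a time, and she accepts the first one that exceeds $T$. Her reward $\mathrm{ALG}$ is that value, or $0$ if there is none. The arrival order is chosen by an *almighty adversary*, who knows all the draws and all the gambler's randomness.

**Ties** are broken as in [1]. Each draw carries an independent uniform tag in $[0,1]$, and numerically equal draws are ordered by their tags. Almost surely the $2n$ draws are then strictly ordered. Comparisons between two draws, including "largest" and "$=$", refer to this order. Rewards, and comparisons with a real level $t$, ignore the tags. A tag always stays with its draw.

**Theorem.** For all distributions $D_1,\dots,D_n$ and every almighty adversary,
$$\Pr[\mathrm{ALG}>t]\ \ge\ \tfrac12\Pr[M>t]\qquad\text{for every }t\ge0,$$
and hence
$$\mathbb E[\mathrm{ALG}]\ \ge\ \tfrac12\,\mathbb E[M].$$
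Both inequalities also hold conditionally on the unordered pairs $\{S_1,X_1\},\dots,\{S_n,X_n\}$.

This contains the main theorem of [1] at full strength, including the conditional form proved there (its inequality (2)). The expectations may be infinite.

## 2. The proof

Condition on the unordered pairs, and fix $t\ge 0$. Partners are i.i.d. and different pairs are independent, so the $2^n$ ways to choose the sample in each pair are equally likely. Swapping all the pairs exchanges $T$ and $M$, so
$$\Pr[T<M]=\tfrac12\qquad\text{and}\qquad \Pr[T>t]=\Pr[M>t].\tag{1}$$

Let $y$ be the largest of the $2n$ draws that is at most $t$, or $-\infty$ if there is none. It depends only on the pairs. **If $T<y$, then $y$ is not a sample, and swapping $y$ with its partner makes $T=y$.** This swap is one-to-one, so $\Pr[T<y]\le\Pr[T=y]$. These two events are disjoint and each implies $T\le t$, so
$$\Pr[T<y]\ \le\ \tfrac12\Pr[T\le t].\tag{2}$$

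If $y\le T<M$, then in any arrival order the gambler accepts a draw larger than $y$, and hence larger than $t$. By (1) and (2),
$$\Pr[\mathrm{ALG}>t]\ \ge\ \Pr[T<M]-\Pr[T<y]\ \ge\ \tfrac12-\tfrac12\Pr[T\le t]\ =\ \tfrac12\Pr[M>t].$$
Integrating over $t\ge0$ gives the inequality for expectations, and averaging over the pairs removes the conditioning. $\blacksquare$

## 3. Previous proofs, and what is new

When the distributions are known, the ratio $1/2$ and its optimality are due to Krengel, Sucheston and Garling [2]. Azar, Kleinberg and Weinberg [3] began the study of prophet inequalities from samples. The single-sample theorem is due to Wang [1] and was published by Rubinstein, Wang and Weinberg [4]. The single-sample ratio $1/2$ has recently been extended to matroids, with a different algorithm [8].

I know of the following proofs devoted to the rule above.

* **Wang [1]; Rubinstein, Wang and Weinberg [4, §3].** They condition on the pairs, sort the $2n$ draws, and locate the first position at which a pair repeats. They compute the probability that each draw is the prophet's reward, and the probability that it is the gambler's worst-case reward. Each computation has an exceptional last term. They then compare the two resulting sums. This proof covers the almighty adversary and the conditional statement.

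* **Ezra [5, §5].** He proves the tail inequality. He conditions on the value of $T$, derives separate bounds for $T\le t$ and $T>t$ from products of the distribution functions, and integrates them against the law of $T$.

* **Zhang [6, §4.2 and Appendix A].** The first proof splits the reward into threshold and surplus. The second, whose idea Zhang credits to ChatGPT, is the shortest earlier proof I know. Write $F=\Pr[M\le t]$. The case $T>t$ contributes $\frac12(1-F)^2$ to $\Pr[\mathrm{ALG}>t]$, by symmetry and independence. In the case $T\le t$, one also conditions on the first index $i$ with $X_i>t$. One checks that the samples and values before $i$ are still independent copies of each other, and compares their maxima. This contributes at least $\frac12F(1-F)$, and the two cases are added.

* **Correa et al. [7, Corollary 3].** They pass to a limiting worst-case instance and integrate a differential equation for the reward of a fixed threshold.

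The proofs in [5, 6, 7] are written for a fixed arrival order. They also use the independence of the threshold from the values, which fails once the pairs are fixed. So they do not give the conditional statement.

**What is new** is the proof, not the bound. Each proof above adds up the ways in which the gambler succeeds. Section 2 instead starts from her stopping probability, which is exactly $1/2$, and subtracts the probability of stopping too low. One swap of one fixed pair bounds the subtracted term. This has three consequences.

1. Compared with [1, 4], there is no sorted list, no first repeated pair, no formula for the law of either reward, and no sum to rearrange.
2. Compared with [5] and [6, Appendix A], there is no split into high and low thresholds and no product of probabilities. There is also no conditioning on the threshold or on an arrival index.
3. The argument never looks at the arrival order and takes place with the pairs fixed. The almighty adversary and the conditional statement therefore need no extra work.

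**What is borrowed.** Conditioning on the pairs comes from [1, 4], and [4] notes its similarity to an analysis in [3]. Comparing tails in this problem comes from [5]. The symmetry (1) is standard and is used in [6]. Inequality (2) could also be extracted from the explicit formulas of [1]. The point here is that (2) has a direct proof, and that together with symmetry it suffices. Section 2 uses no result from any of these papers.

## 4. Two complements

Neither is needed for the theorem.

### The constant is optimal

We recall the classical example [2]. Let $X_1=1$ arrive first. Let $X_2$ equal $1/\varepsilon$ with probability $\varepsilon$, and $0$ otherwise. For any online rule, with or without samples, the decision to accept $X_1$ is independent of $X_2$. A rule that accepts $X_1$ with probability $q$ therefore earns at most $q+(1-q)\,\mathbb E[X_2]=1$ in expectation. Since $\mathbb E[M]=2-\varepsilon$, no ratio above $1/2$ is possible.

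### The same swap handles $k$ samples

Correa et al. [7, Corollary 4] derive the expectation bound below, for a fixed order, from their differential equation. The swap gives it at every level $t$ and against the almighty adversary.

**Proposition.** Draw $k\ge1$ independent samples from each $D_i$. Let $T$ be the largest of all $kn$ samples, and accept the first value exceeding $T$. Against every almighty adversary,
$$\Pr[\mathrm{ALG}>t]\ge\frac{\Pr[T>t]}{k+1}\quad\text{for all }t\ge0,\qquad\text{and so}\qquad \mathbb E[\mathrm{ALG}]\ge\frac{\mathbb E[T]}{k+1}.$$

*Proof.* Condition on the unordered group of $k+1$ draws from each distribution. The $(k+1)^n$ ways to choose the value in each group are equally likely. We have $T<M$ exactly when the largest draw is a value, which has probability $1/(k+1)$.

Let $y$ be the largest draw that is at most $t$, or $-\infty$ if there is none. If $T<y$, then $y$ is the value of its group. Swapping it with each of the $k$ samples of that group in turn gives $k$ distinct outcomes with $T=y$. Each of these determines the original outcome, which is recovered by making $y$ the value again. Thus $k\Pr[T<y]\le\Pr[T=y]$, and so $\Pr[T<y]\le\Pr[T\le t]/(k+1)$. As in Section 2,
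$$\Pr[\mathrm{ALG}>t]\ \ge\ \Pr[T<M]-\Pr[T<y]\ \ge\ \frac{1-\Pr[T\le t]}{k+1}.$$
Average over the groups and integrate over $t$. $\blacksquare$
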